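# An exact potential for Kramers-Henneberger atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kramers-Henneberger (KH) atom has been identified numerically with an asymmetric periodic orbit of the laser-driven electron. The double well of the averaged KH potential is neither necessary nor sufficient for this orbit to exist. For the soft-Coulomb atom, we construct a potential of one variable, without averaging, which gives a necessary and sufficient condition at every intensity, frequency and softening parameter. We prove that the KH orbit appears at a quiver radius of order $\max(a,\omega^{-2/3})$, and that it is unique up to symmetry above a fixed multiple of this length. We determine its stability border in closed form at large quiver radius, and prove its nonlinear stability away from three exceptional values of its residue. In three dimensions, the border lies at an intensity 147 times higher than in one dimension.

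## Introduction

An atom can survive in a laser field much stronger than its own binding field [1]. The usual explanation follows the quivering electron and averages the ionic potential over one cycle [2]. The result has two wells, and an electron trapped in them is called a KH atom. Stabilization has recently been observed in an analogue system of trapped atoms [3].

For infrared fields, averaging is not controlled near these wells [4], and two other approaches have been developed. The first replaces the dynamics by a map. Sundaram and Jensen used a kicked map to relate stabilization to scars of classical orbits [5]. Stability borders for hydrogen were derived from approximate descriptions in Refs. [6,7], and the role of transverse motion was stressed in Ref. [8].

The second approach computes periodic orbits of the full equations. Norman *et al.* found two asymmetric elliptic orbits bifurcating from a symmetric one [9]. Floriani, Dubois and Chandre identified the KH atom with such an asymmetric orbit [10]. They charted its existence and linear stability numerically, in one dimension at 780 nm, and exhibited its quantum scar. They also found that the averaged potential does not decide whether the orbit exists.

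These works rely on numerical continuation or on approximate dynamics. Here we give an exact criterion for the orbit and use it to prove existence, nonexistence, uniqueness and stability for the unaveraged equation. The estimates are uniform in the softening parameter, however small it is.

Section I states the results. In Sec. II we construct the exact potential and count its critical points. Section III treats stability.

## I. KH model, KH orbits and main results

We use the Hamiltonian of Ref. [10],
$$H=\frac{p_{\rm e}^2}{2}-\frac1{\sqrt{x_{\rm e}^2+a^2}}+x_{\rm e}E_0\cos\omega t .$$
The quiver radius is $q=E_0/\omega^2$, and $V_{\rm KH}(x)$ is the cycle average of the ionic potential at $x+q\cos\omega t$. With $u=x_{\rm e}/a$ and $\tau=\omega t$, the equation of motion is
$$\ddot u=-\mu f(u)-Q\cos\tau,\qquad f=-U',\quad U(u)=(1+u^2)^{-1/2},\tag{1}$$
where $\mu=1/(a^3\omega^2)$ and $Q=q/a$. We also set
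$$\gamma=\frac\mu Q=\frac1{a^2E_0},\qquad \nu=\frac\mu{Q^3}=\frac1{\omega^2q^3},\qquad \kappa=\frac\mu{\sqrt Q}=\frac1{\sqrt{\omega^2a^5E_0}},$$
$$\Lambda=\frac q{\max(a,\omega^{-2/3})}=\min(Q,\nu^{-1/3}).$$

An *in-phase orbit* is an even, $2\pi$-periodic solution of Eq. (1) with $\dot u<0$ on $(0,\pi)$, like the free quiver motion. Since $\int_0^\pi f(u)\,d\tau=0$, it crosses the ion at exactly one phase $\theta\in(0,\pi)$. Its mirror image $-u(\pi-\tau)$ crosses at $\pi-\theta$. A *KH orbit* is an in-phase orbit with $\theta\ne\pi/2$.

Greene's residue is $R=(2-\operatorname{tr}M)/4$, where $M$ is the monodromy matrix. The orbit is elliptic if $0<R<1$, and hyperbolic if $R<0$ or $R>1$. In three dimensions, with ionic potential $-(|\mathbf r|^2+a^2)^{-1/2}$, the same orbit lies on the polarization axis. Transverse displacements obey $\ddot\eta+\mu U(u)^3\eta=0$, whose residue we call $R_\perp$.

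**Theorem 1.** *For all $a,\omega,E_0>0$, Eq. (10) below defines an analytic function $\mathcal V(\theta)=\mathcal V(\pi-\theta)$ with these properties.*

*(a) Its critical points are exactly the crossing phases of the in-phase orbits, with one orbit for each. The residue $R$ has the sign of $\mathcal V''$.*

*(b) As $\mu\to0$ at fixed $Q$, $\mathcal V(\theta)\to aV_{\rm KH}(q\cos\theta)$.*

*(c) If $a^2E_0\ge3/4$, every $2\pi$-periodic solution of Eq. (1) is an in-phase orbit.*

**Theorem 2.** *There are absolute constants $c,C>0$ such that the following holds.*

*(a) If $q\ge\max(4a,3\omega^{-2/3})$, there is a KH orbit with $R\ge0$, and the symmetric in-phase orbit is hyperbolic.*

*(b) If $\Lambda\le c$, there is no KH orbit.*

*(c) If $\Lambda\ge C$, there is exactly one mirror pair of KH orbits, and*
$$R\ge c\min(\kappa,\nu^{-1/4}).\tag{2}$$

Thus Eq. (1) has exactly three solutions with the laser period when $\Lambda\ge C$ and $a^2E_0\ge3/4$. At 780 nm, part (a) covers all $a\le5$ a.u. at all intensities above $1.7\times10^{14}$ W cm$^{-2}$.

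Let $\mathsf K(m)$ and $\mathsf E(m)$ be the complete elliptic integrals, and let $m_*\approx0.8261$ be the root of $\mathsf K=2\mathsf E$. Define
$$r_\perp=\pi[m_*(1-m_*)]^{1/4}\mathsf K(m_*)\approx4.489,\qquad r_\parallel=2m_*(1-m_*)\,r_\perp\approx1.290 .$$

**Theorem 3.** *As $\Lambda\to\infty$, uniformly for bounded $\kappa$, the KH orbit satisfies*
$$R=(r_\parallel+o(1))\kappa,\qquad R_\perp=(r_\perp+o(1))\kappa.\tag{3}$$
*For every $d>0$ there is $C_d$ such that, for $\Lambda\ge C_d$ and any $\kappa$:*

*(a) In one dimension, the orbit is elliptic if $r_\parallel\kappa\le1-d$ and hyperbolic if $r_\parallel\kappa\ge1+d$.*

*(b) In three dimensions, it is linearly stable if $r_\perp\kappa\le1-d$ and unstable if $r_\perp\kappa\ge1+d$.*

*(c) In one dimension, it is Lyapunov stable if $r_\parallel\kappa\le1-d$ and $r_\parallel\kappa$ is at least $d$ away from $1/2$, $3/4$ and the number $R_0\approx0.574$ defined in Sec. III. An open set of trajectories then never ionizes.*

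We collect a few tools. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with absolute constants.

For $u>0$, the force $f$ increases up to $f(1/\sqrt2)=2/3^{3/2}$ and then decreases. The ratio $f/u$ decreases, and $u^2f$ increases to 1. Put $Y=U+uf=2U-U^3$, and write $U_B=U(B)$, $Y_B=Y(B)$. Then
$$Y'=uf'=(3U^2-2)f,\qquad Y-Y_B=(U-U_B)(2-U^2-UU_B-U_B^2).\tag{4}$$
In particular, $|Y-Y_B|\le2|U-U_B|$.

We use the following *sign rule*. If $g$ changes sign once, from negative to positive, and $\int g\ge0$, then $\int gw\ge0$ for every nonnegative increasing $w$.

Finally, define
$$W(b)=-\int_{\mathbb R}U(b-s^2/2)\,ds=-4[m(1-m)]^{1/4}\mathsf K(m),\qquad 2m-1=\frac b{\sqrt{1+b^2}}.$$
The closed form follows from the substitution $s=\sqrt2(1+b^2)^{1/4}\tan(\varphi/2)$. We have $dW/dm=[m(1-m)]^{-3/4}(\mathsf K-2\mathsf E)$, and $\mathsf K-2\mathsf E$ is increasing. Hence $W'$ has a single zero $b_*\approx0.860$, and is negative for $b<b_*$.

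## II. KH atom as a minimum of an exact potential

### A. Building periodic orbits by a matching method

We join two pieces of trajectory at the ion, as in the classical method of broken geodesics. Release the electron at rest from $u(0)=B>0$, and put $v=-\dot u$ and $j(\tau)=\int_0^\tau f(u)$. Equation (1) gives
$$v=Q\sin\tau+\mu j,\tag{5}$$
$$\tfrac12v^2=Q\int_0^\tau v\cos\tau'\,d\tau'+\mu(U(u)-U_B).\tag{6}$$
If $u$ first vanishes at a phase $\theta<\pi$, we call its restriction to $[0,\theta]$ an *arc*. On an arc, $v\ge Q\sin\tau$.

Let $\phi$ and $\chi$ be the even and odd solutions of $\ddot h+\mu f'(u)h=0$, with $\phi(0)=\dot\chi(0)=1$. Differentiating Eq. (1) gives
$$\ddot v+\mu f'(u)v=-Q\sin\tau.\tag{7}$$

**Lemma 1.** *For each $\theta\in(0,\pi)$ there is exactly one arc $u_\theta$. It is analytic in $\theta$, its height $B$ increases with $\theta$, and $\phi>0$ on $[0,\theta]$.*

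*Proof.* On an arc, let $h\not\equiv0$ satisfy $h(\theta)=0$. The Cauchy-Schwarz inequality gives $h(\tau)^2\le u(\tau)\int_\tau^\theta\dot h^2/v$. Since $f'\le f/u$, exchanging the integrals and using Eq. (5) yields
$$\int_0^\theta(\dot h^2-\mu f'h^2)\ge\int_0^\theta\dot h^2\Big(1-\frac{\mu j}v\Big)=\int_0^\theta\dot h^2\,\frac{Q\sin\tau}v>0.\tag{8}$$
If $\phi$ vanished at some $\tau_0\le\theta$, then $h=\phi\mathbf 1_{[0,\tau_0]}$ would make the left side zero. Hence $\phi>0$, and $d\theta/dB=\phi(\theta)/v(\theta)>0$.

The heights of arcs form an open set. This set contains $(0,2Q)$, because $u\le B-Q(1-\cos\tau)$ while $u$ remains positive. It is bounded because the force is bounded.

No component of this set has a positive left endpoint. Indeed, $\theta$ decreases as $B$ approaches such an endpoint, so the endpoint would itself give an arc. The set is therefore an interval $(0,B_1)$. The bound on $u$ gives $\theta\to0$ as $B\to0$. Since $B_1$ gives no arc, $\theta\to\pi$ as $B\to B_1$. ∎

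Let $J(\theta)=j(\theta)$ be the impulse along $u_\theta$, and let $P(\theta)=Q\sin\theta+\mu J(\theta)$ be the arrival speed. Since $\partial_\theta u_\theta=P\phi/\phi(\theta)$,
$$\mu J'(\theta)=-P\,\dot\phi(\theta)/\phi(\theta).\tag{9}$$
We define the *exact KH potential* by
$$\mathcal V(\theta)=-\frac{S(\theta)+S(\pi-\theta)}\pi,\qquad S(\theta)=\int_0^\theta\Big[U(u_\theta)+\frac\mu2j^2\Big]d\tau.\tag{10}$$

*Proof of Theorem 1.* (a) The $\theta$-derivative of the integrand of $S$ is $-\frac d{d\tau}(j\,\partial_\theta u_\theta)$. Therefore
$$S'=1+\tfrac12\mu J^2-JP=1+\frac{Q^2\sin^2\theta-P^2}{2\mu},$$
and
$$\mathcal V'(\theta)=\frac{P(\theta)+P(\pi-\theta)}{2\pi}D(\theta),\qquad D(\theta)=J(\theta)-J(\pi-\theta).\tag{11}$$
An in-phase orbit consists of $u_\theta(\tau)$ on $[0,\theta]$, followed by $-u_{\pi-\theta}(\pi-\tau)$. These pieces form a solution exactly when their speeds match, that is, when $D(\theta)=0$.

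Along such an orbit, write $u(\pi)=-A$. The function $j$ increases and then decreases to $j(\pi)=0$, so $j\ge0$. On $[0,\pi]$ we obtain
$$v\ge Q\sin\tau,\qquad |u|\ge Q|\cos\tau-\cos\theta|.\tag{12}$$

Let $\tilde\phi$ solve the linearized equation with value 1 and derivative 0 at $\pi$. Lemma 1, applied to the second arc, gives $\tilde\phi(\theta)>0$. Equation (9) for both arcs and the constancy of the Wronskian give
$$D'(\theta)=-\frac{P\,\dot\phi(\pi)}{\mu\,\phi(\theta)\tilde\phi(\theta)}.$$

For an even Hill equation, $\operatorname{tr}M=2+4\dot\phi(\pi)\chi(\pi)$. By Eq. (7), $\dot\chi v-\chi\dot v=Q\int_0^\tau\chi\sin\tau'\,d\tau'$. Hence $\chi/v$ increases from $1/(Q+\mu f(B))$. Evaluating the same identity at $\pi$ and using Eq. (12), we find
$$R=-\dot\phi(\pi)\chi(\pi),\qquad \chi(\pi)\ge\frac{\pi/2}{(1+\gamma f(B))(1+\gamma f(A))}>0.\tag{13}$$
So $R$, $D'$ and $\mathcal V''$ have the same sign.

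(b) Insert $u_\theta=Q(\cos\tau-\cos\theta)+O(\mu)$ in Eq. (10).

(c) The hypothesis gives $\gamma\max f<0.514$. For a $2\pi$-periodic solution, $\dot u+Q\sin\tau$ has mean zero and Lipschitz constant at most $0.514\,Q$. Its modulus is thus at most $0.514\,Q\pi/2<0.81\,Q$.

At every turning point, therefore, $|\cos\tau|>0.58$, and $\ddot u$ has the sign of $-\cos\tau$. There is exactly one maximum per period, at $|\tau_0|<\pi/2$, and one minimum, at $|\tau_1-\pi|<\pi/2$. By time reversal we may assume $\tau_0\ge0$.

Let $\tau_{\rm a}\in(\tau_1-2\pi,\tau_0)$ and $\tau_{\rm d}\in(\tau_0,\tau_1)$ be the times at which the solution lies a distance $z$ below its maximum. Let $v_{\rm a},v_{\rm d}$ be the speeds at these times. The mean $\alpha=(\tau_{\rm a}+\tau_{\rm d})/2$ is less than $\pi$, and
$$\frac{d\alpha}{dz}=\frac1{2v_{\rm d}}-\frac1{2v_{\rm a}},\qquad \frac{d(v_{\rm a}^2-v_{\rm d}^2)}{dz}=4Q\sin\alpha\,\sin\frac{\tau_{\rm d}-\tau_{\rm a}}2 .$$
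If $\tau_0>0$, then $\alpha$ increases from $\tau_0$ and $v_{\rm a}^2-v_{\rm d}^2$ increases strictly from 0. This is impossible, since both speeds vanish at the minimum. Hence $\tau_0=0$, the solution is even, and $\tau_1=\pi$. ∎

### B. For which quiver radii is there a KH orbit?

*Proof of Theorem 2(a).* It suffices to show that $J'(\pi/2)<0$. The symmetric orbit then has $R<0$, and $D>0$ just below $\pi/2$. Since $D(0^+)=-J(\pi^-)<0$, the potential $\mathcal V$ has a minimum in $(0,\pi/2)$.

Suppose instead that $J'(\pi/2)\ge0$, and work on the arc $u_{\pi/2}$. Set $N=\phi\dot v-\dot\phi v$. Equations (7) and (9) give
$$N(0)=Q+\mu f(B),\qquad \dot N=-Q\phi\sin\tau,\qquad N(\pi/2)\ge0 .$$
Thus $N\ge0$, so $\phi/v$ increases with $u$. Two integrations by parts turn $N(\pi/2)\ge0$ into
$$\frac Q{f(B)}\int_0^{\pi/2}(-f'(u))\,\phi\,(1-\sin\tau)\,d\tau\le1.\tag{14}$$
We contradict this in three steps.

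First, we bound $B$. Let $y=u-Q\cos\tau$ and $\bar y=\sqrt{\gamma\cos\tau}$ on $[-\pi/2,\pi/2]$. At a positive maximum of $y-\bar y$ we would have
$$-\ddot y<\frac\mu{u^2}\le\frac\mu{4Q\bar y\cos\tau}=\frac{\sqrt\gamma}{4\cos^{3/2}\tau}\le-\ddot{\bar y},$$
which is impossible. Hence $4\le Q\le B\le Q(1+\sqrt\nu)$. Since $\nu\le1/27$, we get $\beta:=Q/B\ge5/6$.

Second, the region $u\le2$ contributes a nonnegative amount to Eq. (14). Its integral is $\int_0^2(-Y')w\,du$, with
$$w=\frac{1-\cos\sigma}\sigma\cdot\frac\sigma u\cdot\frac\phi v,\qquad \sigma=\frac\pi2-\tau .$$
Each factor increases with $u$, the second because the arc is concave. Since $Y(2)<Y(0)$, the sign rule applies.

Third, the region $u\ge2$ contains $0\le\tau\le\pi/3$, and $\phi\ge1$ there because $f'<0$. On $[2,\infty)$, the function $-u^2f'$ increases and then decreases, since its derivative has the sign of $-u^4+\frac{11}2u^2-1$. Its value at 2 exceeds its value at 4. Hence $-u^2f'(u)\ge-B^2f'(B)$ on $[2,B]$. We also have
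$$-\frac{Bf'(B)}{f(B)}\ge\frac{31}{17},\qquad \frac uB\le1-\beta(1-\cos\tau).$$
The left side of Eq. (14) is therefore at least
$$\tfrac{31}{17}\,\beta\,(I_0+2\beta I_1+3\beta^2I_2),\qquad I_n=\int_0^{\pi/3}(1-\sin\tau)(1-\cos\tau)^n\,d\tau .$$
Here
$$I_0=\tfrac\pi3-\tfrac12>0.547,\quad I_1=\tfrac\pi3-\tfrac{\sqrt3}2-\tfrac18>0.056,\quad I_2=\tfrac\pi2-\tfrac{7\sqrt3}8-\tfrac1{24}>0.013 .$$
For $\beta\ge5/6$ the total exceeds $1.01$, a contradiction. ∎

The other parts need a form of the linearized equation that stays controlled as $a\to0$. Define $\zeta$ by $B\phi=u+v\zeta$, as long as $v>0$. Equations (1) and (7) give
$$\frac d{d\tau}(v^2\dot\zeta)=v\dot v-\mu uf'v+Qv\zeta\sin\tau .$$
Hence $\zeta(0)=0$ and
$$\dot\zeta=\frac12+\frac{\mu(Y-Y_B)+Z}{v^2},\qquad Z(\tau)=Q\int_0^\tau v\zeta\sin\tau'\,d\tau'.\tag{15}$$

*Proof of Theorem 2(b).* Consider an arc with $B\ge1/\sqrt2$. Suppose that $\gamma f(B)<15$. Then $|\ddot u|\le61Q$ while $u\ge B/2$, so $B\le61\pi^2Q$. This gives $Q\gtrsim1$ and $\mu\lesssim QB^2\lesssim Q^3$, that is, $\Lambda\gtrsim1$. For $c$ small, every such arc therefore has $\gamma f(B)\ge15$.

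Since $f/u$ decreases, $U-U_B\ge f(B)(B-u)/2$. Equation (6) then gives
$$v^2\ge13Q(B-u),\qquad 2\mu(U-U_B)\le\tfrac{15}{13}v^2 .$$
By Eq. (15), $|\dot\zeta|\le\frac12+\frac{15}{13}+\frac1{13}\max|\zeta|$. It follows that $\max|\zeta|\le2.2\,\theta$ and $|Z|\le7QB$.

At $\tau=\theta$ we have $\zeta>0$, and Eq. (9) becomes $P'=P(1-\dot\zeta)/\zeta$. Using Eqs. (6) and (15), and $B\ge Q(1-\cos\theta)\ge\frac12Q\theta\sin\theta$, we obtain
$$PP'=\frac{\mu Bf(B)+Q\int_0^\theta v\cos\tau\,d\tau-Z(\theta)}{\zeta(\theta)}\ge\frac{7QB}{2.2\,\theta}>Q^2\sin\theta.\tag{16}$$

Let $\theta_0$ be the supremum of the phases with $B\le1/\sqrt2$. Below $\theta_0$ we have $f'>0$ on the arc, so $J'>0$. Above $\theta_0$, Eq. (16) holds. There are two cases.

- If $\theta_0\ge\pi/2$, then $\mu J'=P'-Q\cos\theta>0$ above $\theta_0$. So $J$ is strictly increasing on $(0,\pi)$.
- If $\theta_0<\pi/2$, then $P^2-Q^2\sin^2\theta=\mu J(2Q\sin\theta+\mu J)$ is strictly increasing on $(0,\pi)$.

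In both cases $D$ vanishes only at $\pi/2$. ∎

### C. Is the KH orbit unique?

We show that, for large $\Lambda$, every zero of $D$ in $(0,\pi/2)$ has positive slope. Fix a KH orbit with $\theta<\pi/2$.

Let $\tau_+(x),v_+(x)$ be the time and speed at which the arc $u_\theta$ passes through $x$. Let $\tau_-(x),v_-(x)$ be those of $u_{\pi-\theta}$. Put $\delta=\tau_--\tau_+$ and $\Delta=1/v_+-1/v_-$. Then
$$\delta'=\Delta,\qquad (v_-^2-v_+^2)'=2Q(\cos\tau_+-\cos\tau_-).\tag{17}$$
At $x=0$ we have $\delta=\delta_0:=\pi-2\theta>0$ and $v_+=v_-$. Hence $\delta$ and $v_-^2-v_+^2$ both increase, so $\Delta\ge0$ and $A>B$. The function $\Delta$ also increases, because
$$\Delta'=\frac{\mu f+Q\cos\tau_+}{v_+^3}-\frac{\mu f+Q\cos\tau_-}{v_-^3}>0 .$$
The matching condition $D=0$ reads
$$\int_0^Bf\Delta\,dx=\int_B^A\frac f{v_-}\,dx.\tag{18}$$

**Lemma 2.** *If $\Lambda$ is large enough, then $B\ge0.8$, $B\asymp1+\sqrt\gamma$ and $\theta\asymp\sqrt{B/Q}$. In particular, $\theta\to0$ as $\Lambda\to\infty$.*

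In physical units, the inner turning point lies at a distance of order $a+E_0^{-1/2}$ from the ion.

*Proof. Upper bound.* We may assume $B\ge8(1+\sqrt\gamma)$. The right side of Eq. (18) is the integral of $f(u_{\pi-\theta})\le f(B)$ over $0\le\tau\le\delta(B)$, and $\delta(B)=\delta_0+\int_0^B\Delta$. Splitting at $\tau=\delta_0$ and using Eq. (12), we get
$$\int_0^B(f-f(B))\Delta\,dx\le\int_{2\theta}^\pi\frac{ds}{Q^2(\cos\theta-\cos s)^2}\lesssim\frac{\delta_0}{Q^2\theta^3}.\tag{19}$$

Let $x_0=\max(2,\gamma/B)\le B/4$. On $[x_0,B]$, Eq. (6) gives $v_\pm^2\le6QB$. Hence $\theta\gtrsim\sqrt{B/Q}$.

For $x\le B/2$, concavity of $u_\theta$ gives $\tau_+\ge\theta/2$. So $(\tau_++\tau_-)/2\in[\pi/4,\pi/2]$, and $\cos\tau_+-\cos\tau_-\gtrsim\delta_0$. By Eq. (17),
$$\Delta\ge\frac{v_-^2-v_+^2}{2v_-^3}\gtrsim\frac{\delta_0\,x}{Q^{1/2}B^{3/2}}\qquad\text{on }[x_0,B/2].$$
On this interval, $f-f(B)\gtrsim x^{-2}$. The rest of the integral in Eq. (19) is nonnegative: use the sign rule on $[0,2]$ and the monotonicity of $f$ elsewhere. Thus $\ln(B/2x_0)\lesssim1$, which gives $B\lesssim1+\sqrt\gamma$.

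It follows that $B/Q\lesssim Q^{-1}+\sqrt\nu\to0$. Equation (12) gives $\theta\lesssim\sqrt{B/Q}$ and $A\ge Q$.

*Lower bounds.* The orbit reaches $u=-(2B+1)$. At that point Eq. (6) gives $\mu[U_B-U(2B+1)]\le Q(3B+1)$. Hence $\gamma\lesssim(1+B)^2$.

Next, put $k=2\mu(U(x)-U_B)$. By Eq. (6),
$$v_+^2\ge2Q(B-x)\cos\theta+k,\qquad v_-^2\le2Q(B+x)+k .$$
For $x<B$ we have $k>0$, and dropping it increases the resulting upper bound on $\Delta$. For $x>B$ we have $k<0$. Equation (18) therefore implies
$$0\le\int_0^B\frac{f\,dx}{\sqrt{2(B-x)\cos\theta}}-\int_0^A\frac{f\,dx}{\sqrt{2(B+x)}} .$$
For $B\le0.8$, the right side is $\frac12W'(B)+o(1)$ uniformly, and this is negative. So $B\ge0.8$ and $B\asymp1+\sqrt\gamma$.

Finally, $v^2\lesssim QB$ for $u\in[B/2,B]$, so $\theta\gtrsim\sqrt{B/Q}$. ∎

*Proof of Theorem 2(c).* We have $-B\dot\phi/\mu=\int_0^\tau f'(u)(u+v\zeta)$. Integrating the second term by parts, and using Eqs. (4) and (15), gives
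$$-\frac B\mu\dot\phi(\pi/4)=G+\int_0^{\pi/4}\frac{fZ}{v^2}\,d\tau+\Big[\big(3U_B^2-\tfrac32\big)j-f\zeta\Big]_{\tau=\pi/4},\tag{20}$$
where
$$G=\int_0^{\pi/4}f\Big[3(U^2-U_B^2)+\frac{\mu(Y-Y_B)}{v^2}\Big]d\tau .$$
On $[\pi/4,\pi]$, Eq. (12) gives $|u|\gtrsim Q\gg B$.

*Main term.* For $x<B$, pair the points $u=\pm x$. Together they contribute $f(x)\,dx$ times
$$3(U^2-U_B^2)\Delta+\mu(Y-Y_B)(v_+^{-3}-v_-^{-3}).$$
This is nonnegative if $Y\ge Y_B$. Otherwise, use Eq. (4) with $v_+^{-3}-v_-^{-3}\le3\Delta/v_+^2$ and $2\mu(U-U_B)\le v_+^2$. The expression is then at least
$$\tfrac32\Delta\,[U(U-U_B)+2-3U_B^2],$$
which is nonnegative because $B\ge0.8$.

For $u<-B$, the force $f$ and both terms in the bracket of $G$ are negative, so the integrand is positive. On $2B\le-u\le3B$ we have $v^2\lesssim QB$ and $|f|\gtrsim B^{-2}$. There the bracket has modulus $\gtrsim(1+\gamma)/B^2\gtrsim1$, and the time spent is $\gtrsim\theta$. Thus
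$$G\gtrsim\theta/B^2.\tag{21}$$

*Remainder.* On $[0,\pi/4]$,
$$Q(B-u)+\mu|U-U_B|\lesssim v^2.\tag{22}$$
For $|u|\le B$, this is immediate from Eq. (6). For $u<-B$, it follows from Eq. (6) together with $\mu U_B\lesssim QB\lesssim Q^2\theta^2\lesssim v^2$.

Equation (15) now gives $|\dot\zeta|\lesssim1+\max_{[0,\tau]}|\zeta|$. By Grönwall's lemma, $|\zeta|\lesssim\tau$, and so $|Z|\lesssim\tau^2Q(B-u)$. We split the integral of $|fZ|/v^2$ in two.

- Where $|u|\ge B/2$, we have $|f|\lesssim(B+Q\tau^2)^{-2}$ and $|Z|/v^2\lesssim\tau^2$. The contribution is $\lesssim\theta^3/B^2$.
- Where $|u|\le B/2$, we have $\tau\lesssim\theta$, $|f|\le U^2$ and $U-U_B\gtrsim U$. Equation (22) gives $v^2\gtrsim Q(1+\gamma)U\gtrsim QB^2U$. The contribution is
$$\lesssim\theta^2QB\,(QB^2)^{-3/2}\int_{-B}^BU^{1/2}\,du\lesssim\theta^3/B^2 .$$

The last bracket in Eq. (20) is $O(Q^{-2})=O(\theta^4/B^2)$, since $j(\pi/4)=\int_{\pi/4}^\pi|f|$. As $\theta\to0$, the term $G$ dominates, and $-\dot\phi(\pi/4)\gtrsim\mu\theta/B^3$.

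*Conclusion.* At $\tau=\pi/4$, Eqs. (5) and (22) give $v,|u|\lesssim Q$, so $|\phi|\lesssim Q/B$. On $[\pi/4,\pi]$ we have $\mu|f'|\lesssim\nu$. Therefore
$$\dot\phi(\pi)=(1+O(\nu))\dot\phi(\pi/4)+O(\nu Q/B),\qquad \nu Q/B\asymp\mu\theta^4/B^3 .$$
By Lemma 2 and Eq. (13), $\chi(\pi)\gtrsim1$. Hence
$$R\gtrsim\mu\theta/B^3\asymp\kappa(1+\gamma)^{-5/4}\asymp\min(\kappa,\nu^{-1/4}).$$
In particular, $D'>0$ at every zero of $D$ in $(0,\pi/2)$, so there is at most one zero. Part (a) provides one. ∎

## III. Stability of the KH orbit in one and three dimensions

For bounded $\kappa$, the Poincaré map converges to a kicked map of the type introduced in Ref. [5]. We need this convergence to hold with derivatives, and with relative accuracy as $\kappa\to0$.

*Proof of Theorem 3.* Let $\Lambda\to\infty$ with $\kappa$ bounded. Constants may now depend on this bound. Then $\gamma\to0$ and $B\asymp1$. The shifted KH coordinate $y=u+Q(1-\cos\tau)$ obeys
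$$\ddot y=-\kappa F(y,\tau),\qquad F=\sqrt Q\,f\big(y-Q(1-\cos\tau)\big).$$
On bounded subsets of the strip $|\operatorname{Im}y|\le1/2$,
$$|F|+|\partial_yF|\lesssim\frac{\sqrt Q}{[1+Q\operatorname{dist}(\tau,2\pi\mathbb Z)^2]^2},$$
and the right side has bounded integral over a period.

On the KH orbit, $|\dot y|\le\mu\theta\lesssim\kappa$. By Grönwall's lemma, solutions with complex initial data in a fixed small neighborhood of $(B,0)$ stay in such a subset for $|\tau|\le2\pi$, with bounded $\dot y$. Put $y_n=y(2\pi n)$. The substitution $\tau=s/\sqrt Q$ and dominated convergence give
$$y_1-2y_0+y_{-1}=-\kappa\int_{-2\pi}^{2\pi}(2\pi-|\tau|)F\,d\tau=-2\pi\kappa\,[W'(y_0)+o(1)].\tag{23}$$
Likewise, $y_{-1}=y_0-2\pi\dot y(0)-\pi\kappa[W'(y_0)+o(1)]$. The errors are analytic and uniformly small, so their derivatives are small by Cauchy's estimates. Thus $(y_{-1},y_0)$ are local coordinates, and Eq. (23) describes the Poincaré map.

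*Linear stability.* At the fixed point, Eq. (23) gives $W'(B)\to0$, so $B\to b_*$. Since $M+M^{-1}=2-4R$, linearizing Eq. (23) gives
$$R=\frac\pi2\kappa\,[W''(b_*)+o(1)].$$
The same computation for the transverse equation gives
$$R_\perp=\frac\pi2\kappa\Big[\int_{\mathbb R}U(b_*-s^2/2)^3\,ds+o(1)\Big].$$

To evaluate these, put $z=s^2/2$. Integration by parts gives $\int z^ng'(b-z)\,ds=(n-\frac12)\int z^{n-1}g(b-z)\,ds$. Apply this with the identities $(1+u^2)U''+3uU'+U=0$ and $U^3=U+uU'$, where $b=u+z$. The result is
$$(1+b^2)W''+2bW'+\tfrac14W=0,\qquad \int_{\mathbb R} U^3\,ds=-\tfrac12W-bW'.\tag{24}$$
At $b_*$ we have $W'=0$ and $(1+b_*^2)^{-1}=4m_*(1-m_*)$. This proves Eq. (3).

By Eq. (2), $R>1$ whenever $\kappa$ and $\Lambda$ both exceed an absolute constant. Equation (3) covers the remaining values of $\kappa$. Since $r_\perp>r_\parallel$, parts (a) and (b) follow.

*Nonlinear stability.* We use Moser's theorem [11]: an elliptic fixed point of an analytic area-preserving map is Lyapunov stable if its multipliers are not roots of unity of order at most four and its first Birkhoff coefficient is nonzero. Orders four and three correspond to $R=1/2$ and $R=3/4$.

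With $\xi_n=y_n-B$, Eq. (23) becomes
$$\xi_{n+1}-2\xi_n+\xi_{n-1}=-4R\big[\xi_n+\tfrac12w_3\xi_n^2+\tfrac16w_4\xi_n^3+\cdots\big].$$
The linear part is exact. The omitted quadratic and cubic terms in the bracket have coefficients $o(1)$. Here $w_k=W^{(k)}(b_*)/W''(b_*)$, and differentiating Eq. (24) gives
$$w_3=-\frac{4b_*}{1+b_*^2},\qquad w_4=\frac{24\sigma_*-25/4}{1+b_*^2},\qquad \sigma_*=(2m_*-1)^2 .$$

The Birkhoff coefficient is nonzero exactly when the rotation angle $\vartheta$ has a nonzero $r^2$ term in the formal solution
$$\xi_n=r\cos n\vartheta+r^2(c_0+c_2\cos2n\vartheta)+\cdots .$$
Up to $o(1)$, the second order gives $c_0=-w_3/4$ and $c_2=w_3/[4(3-4R)]$. The factor $R$ cancels from both equations, so these estimates remain uniform as $\kappa\to0$. The third order gives
$$\frac{\sin^2(\vartheta/2)}R=1+\frac{r^2}{8(1+b_*^2)}\Big[\frac{16\sigma_*}{3-4R}-8\sigma_*-\frac{25}4+o(1)\Big]+\cdots .$$
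The limiting bracket vanishes only at
$$R_0=\frac34-\frac{16\sigma_*}{32\sigma_*+25}\approx0.574 .$$
This proves (c). ∎

A cruder criterion holds without any limit.

**Proposition.** *If $\kappa\le1/10$, every in-phase orbit has $R<1$ and $0<R_\perp<1$.*

*Proof.* By Eq. (12), the time spent in $|u|\le x$ during $[0,\pi]$ is at most $\pi\sqrt{x/Q}$. Since $f'\le U^3$, both $p=\mu f'$ and $p=\mu U^3$ satisfy
$$\pi\int_0^\pi\max(p,0)\,d\tau\le\frac{\pi^2}2\kappa\int_0^\infty\frac{U(x)^3}{\sqrt x}\,dx<9.2\,\kappa<1 .$$
Between a zero and a critical point, a solution of $\ddot h+ph=0$ has $\int\dot h^2=\int ph^2$ and $h^2\le\pi\int\dot h^2$. So no nontrivial solution has both in $[0,\pi]$.

For either equation, the even and odd solutions thus satisfy $\phi>0$ and $\dot\chi>0$ on $[0,\pi]$. The residue equals $1-\phi(\pi)\dot\chi(\pi)<1$. For $p>0$ we also have $\dot\phi(\pi)<0$, so the residue is positive. ∎

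In physical variables, the asymptotic stability conditions of Theorem 3 are
$$E_0\omega^2a^5>1.66\ \ \text{(one dimension)},\qquad E_0\omega^2a^5>20.2\ \ \text{(three dimensions)}.$$
The corresponding intensities differ by the factor $(r_\perp/r_\parallel)^4\approx147$.

Two consequences go beyond the parameter scan of Ref. [10]. For every atom and wavelength, the KH orbit is elliptic and nonlinearly stable at all sufficiently high intensities. At fixed intensity, Eq. (2) shows that its residue grows at least linearly with the wavelength, so its instability does not remain weak.

The elliptic example of Ref. [10] has $a=5$ a.u., $\lambda=780$ nm and $I=10^{15}$ W cm$^{-2}$. There $r_\parallel\kappa\approx0.96$ and $r_\perp\kappa\approx3.3$, which suggests that this orbit is unstable in three dimensions. Since $\Lambda$ is only about 7, this is an indication and not a consequence of the theorem.

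## Conclusions

The double-well picture of the KH atom becomes exact when the averaged potential is replaced by $\mathcal V$. Its asymmetric critical points are the KH orbits, and its curvature gives the sign of their residue. The orbit appears at a quiver radius of order $\max(a,\omega^{-2/3})$. Well above this scale it is unique up to symmetry, and its stability is decided by the single number $E_0\omega^2a^5$.

The results are classical, and assume the dipole approximation and a constant envelope. We have not computed the constants $c$, $C$ and $C_d$. Whether a single pitchfork separates absence from uniqueness in the range $c<\Lambda<C$ remains open. Theorem 1 reduces this question to counting the zeros of $J(\theta)-J(\pi-\theta)$.
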